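\documentclass[pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\Od}{\mathsf{O}}
\newcommand{\Ev}{\mathsf{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\overline{\operatorname{Tr}}}

\begin{document}
\title{Genuine multipartite entanglement saturates in sublogarithmic time in random unitary circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how long a one-dimensional circuit of Haar-random two-qubit gates takes to generate genuine multipartite entanglement among $N$ qubits. We prove that the generalized geometric measure of an initial product state passes from nearly zero to nearly its maximum after $\Theta(\ln N/\ln\ln N)$ iterations. The upper bound holds for every initial state. It follows from a tail estimate, valid for all bipartitions at once, that decays faster than exponentially in time. We then show that random Clifford circuits are slower by an unbounded factor, and that multipartite entanglement saturates before the inverse participation ratio does. Finally, we derive the amount of entanglement that survives a weak measurement of one qubit.
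\end{abstract}
\maketitle

\section{Introduction}

Random unitary circuits are a standard model of local quantum dynamics. They have led to detailed descriptions of the growth of bipartite entanglement~\cite{NRVH,ZN} and of the spreading of operators~\cite{NVH,KRPS}. Several of their global properties appear at a depth logarithmic in the number of qubits $N$. This is the depth at which the output distribution anticoncentrates~\cite{DHB} and the participation entropies saturate~\cite{TS}. It is also the depth at which unitary designs form. Following work on spectral gaps~\cite{BHH,BH} and on structured circuits~\cite{SHH}, Li~\cite{Li} recently showed that brickwork circuits are $k$-designs with relative error $\epsilon$ at depth $\Theta(k+\ln(N/\epsilon))$, for an exponentially large range of $k\ge2$.

Less is known about genuine multipartite entanglement, which is set by the least entangled of exponentially many bipartitions. Bera and Singha Roy~\cite{BS} computed the generalized geometric measure $\G$ numerically for short chains. For $N=12$ they found saturation near the maximum $1/2$ after about twenty iterations, and they fitted the growth by $\G_{sat}\tanh(t/t_0)$. They also observed slower growth for Clifford gates, and a close resemblance between $\G$ and the inverse participation ratio. Shekhar and Santra~\cite{SS} proved that the weakest cut of a Haar-random state, as measured by purity, typically isolates one qubit, and saw the same numerically in local circuits. For a single contiguous region, Cotler, Hunter-Jones and Ranard~\cite{CHR} proved an early-time fluctuation bound that decays exponentially with depth. A bound of that form needs depth of order $\ln N$ to cover even the $N$ single-qubit cuts. To our knowledge, the dependence of the saturation time of $\G$ on $N$ has remained undetermined.

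In this article, we prove that the saturation time is
\begin{equation}
t^{\G}_{sat}=\Theta\!\left(\frac{\ln N}{\ln\ln N}\right).
\label{eq:main}
\end{equation}
This is asymptotically shorter than the design depth. The factor $\ln\ln N$ comes from the continuity of the Haar measure. Keeping a cut weakly entangled for $t$ iterations requires gates that are tuned more and more precisely as $t$ grows, and we show that this has probability $t^{-\Theta(t)}$ per site. The main new ingredient is an estimate showing that the decay rate of the $m$th moment of a traceless operator grows at least like $\ln m$.

We then return to the other observations of Ref.~\cite{BS}. We prove the slowdown for Clifford gates and the formula fitted there for weak measurements. The $\tanh$ profile and the correspondence with delocalization turn out not to persist at large $N$. Our growth results are asymptotic, and their constants are far too weak to describe $N=12$.

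Sections~\ref{sec:model} and~\ref{sec:measure} define the circuit and the entanglement measure. Section~\ref{sec:growth} states the main results, proves the lower bound and treats Clifford gates. Section~\ref{sec:proof} proves the upper bound from two lemmas, whose proofs are in the Appendices. Delocalization and weak measurements are the subjects of Secs.~\ref{sec:ipr} and~\ref{sec:weak}, and Sec.~\ref{sec:end} closes with open questions.

\section{The model}
\label{sec:model}

We use the short-range circuit of Ref.~\cite{BS}. An even number $N$ of qubits form an open chain, in which bond $x$ joins sites $x$ and $x+1$. One iteration consists of a layer of gates on the odd bonds followed by a layer on the even bonds. All gates are independent and Haar distributed on $U(4)$. The initial state is pure and independent of the gates, and $|\Psi(t)\rangle$ is the state after $t$ iterations. The symbols $\Pr$ and $\Av$ refer to the choice of gates.

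A \emph{segment} is an interval of sites that begins at an odd site and ends at an even one. The gates lying inside a segment form a circuit of the same kind, which we call the circuit of that segment. Its distribution is symmetric under reflection of the segment.

\section{The measure of multipartite entanglement}
\label{sec:measure}

For a nonempty proper subset $A$ of the sites, let $\Lambda_A$ be the largest eigenvalue of the reduced state $\rho_A$. It equals the largest squared overlap of $|\Psi\rangle$ with a state that factorizes across $A:A^c$. The generalized geometric measure~\cite{GGM} is
\begin{equation}
\G=1-\max_A\Lambda_A .
\end{equation}
Single-qubit cuts give $\G\le1/2$. We write $\G(t)$ for its value in $|\Psi(t)\rangle$.

We describe a bipartition by its set $\Gamma$ of \emph{walls}, the bonds that join $A$ to $A^c$. Nonempty sets of bonds correspond one-to-one to bipartitions. The purity of the cut is
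\begin{equation}
\mathcal P(\Gamma)=\Tr\rho_A^2=\langle\Psi|^{\otimes2}S_A|\Psi\rangle^{\otimes2}\ge\Lambda_A^2,
\qquad
S_A=2^{-|A|}\sum_{\operatorname{supp}P\subseteq A}P\otimes P .
\label{eq:swap}
\end{equation}
Here $P$ runs over Pauli strings and $S_A$ swaps the two copies of $A$. We set $\mathcal P(\emptyset)=1$.

\section{Growth of multipartite entanglement}
\label{sec:growth}

Our main result bounds the probability that any cut is still weak after $t$ iterations.

\begin{theorem}
\label{th:up}
There are absolute constants $c>0$ and $t_*$ such that, for every even $N$, every initial state and all $t_*\le t\le\sqrt N$,
\begin{equation}
\Pr\left[\G(t)<\tfrac12-\exp(-t^{0.9})\right]\le N\,t^{-ct}.
\label{eq:up}
\end{equation}
\end{theorem}

Since the initial state is arbitrary, later times are covered by applying the theorem to the last $\lfloor\sqrt N\rfloor$ iterations. The next result shows that the time scale in Eq.~\eqref{eq:up} cannot be improved.

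\begin{theorem}
\label{th:low}
There is an absolute constant $C$ such that, for every even $N$, every initial product state and all $t\ge1$,
\begin{equation}
\Av\,\G(t)\le C\,t\left(\frac{\ln N}{N}\right)^{2/(9t)} .
\label{eq:low}
\end{equation}
\end{theorem}

\begin{proof}
We look for a rare weak link, an idea familiar from disordered chains~\cite{NRH}. The product gates $u\otimes v$ form a compact subgroup of dimension $7$ in $U(4)$, which has dimension $16$. For $0<\delta\le1$ we can therefore choose at least $c_1\delta^{-7}$ product gates whose operator-norm balls of radius $\delta$ are disjoint. Each ball has measure at least $c_2\delta^{16}$. Call a gate weak if it lies in one of these balls. This has probability at least $c_3\delta^9$, where $c_1,c_2,c_3>0$ are absolute constants.

A weak gate equals $LV$, where $L$ is the center of its ball and $V$ is Haar distributed subject to $\|V-I\|\le\delta$. The law of $V$ is invariant under conjugation and inversion. Hence $\Av V=\kappa I$ with $\kappa\ge1-\delta^2/2$.

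Suppose that all $t$ gates on some bond are weak. Condition on the position of the first such bond, on its gates $L$, and on the gates of all other bonds. Replacing the $t$ factors $V$ by $I$ gives a state $|\Phi\rangle$ that factorizes across this bond, and the conditional mean of $\langle\Phi|\Psi(t)\rangle$ is $\kappa^t$. The conditional mean of $\G(t)$ is thus at most $1-\kappa^{2t}\le t\delta^2$. Different bonds carry independent gates, so
\begin{equation}
\Av\,\G(t)\le t\delta^2+\exp\left[-(N-1)(c_3\delta^9)^t\right].
\end{equation}
This holds trivially for $\delta>1$ as well. Choose $\delta$ so that $(c_3\delta^9)^t=2\ln N/N$. The last term is then at most $1/N$, and Eq.~\eqref{eq:low} follows.
\end{proof}

The right side of Eq.~\eqref{eq:low} increases with $t$. The two theorems therefore give, as $N\to\infty$,
\begin{equation}
\Av\,\G(t)=
\begin{cases}
O(1/\ln\ln N), & t\le\dfrac29\,\dfrac{\ln N}{\ln\ln N},\\[2ex]
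\dfrac12-o(1), & t\ge\dfrac3c\,\dfrac{\ln N}{\ln\ln N},
\end{cases}
\label{eq:two}
\end{equation}
for an initial product state. In the second range, the probability in Eq.~\eqref{eq:up} is at most $1/N$. Define $t^{\G}_{sat}$ as the time from which $\Av\,\G(t)\ge1/2-\epsilon$, for any fixed $0<\epsilon<1/2$. Then Eq.~\eqref{eq:two} proves Eq.~\eqref{eq:main}.

The form of the tail is also optimal. Taking $\delta^2=1/(8t)$ on one fixed bond and using Markov's inequality gives $\Pr[\G(t)\le1/4]\ge(C't)^{-9t/2}$, with $C'$ absolute.

The two times in Eq.~\eqref{eq:two} have a fixed ratio. A concave function through the origin cannot tend to $0$ at the first and to $1/2$ at the second. Hence no choice of $\G_{sat}$ and $t_0$, even depending on $N$, makes the maximal error of the fit $\G_{sat}\tanh(t/t_0)$ vanish at large $N$.

We next replace the Haar measure by a gate distribution that gives a product gate with probability $p>0$. Uniform two-qubit Clifford gates have $p=24^2/11520=1/20$. Drawing one of the three elementary Clifford gates of Ref.~\cite{BS} for each brick gives $p=2/3$. For an initial product state, one bond carrying only product gates forces $\G=0$, so
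\begin{equation}
\Pr[\G(t)>0]\le\exp\left[-(N-1)p^t\right].
\end{equation}
Such circuits need at least $(1-o(1))\ln N/\ln(1/p)$ iterations to produce any genuine multipartite entanglement. By Theorem~\ref{th:up}, they are slower than Haar circuits by a factor of order $\ln\ln N$ or more.

\section{Control of all bipartitions}
\label{sec:proof}

We now prove Theorem~\ref{th:up}. We group the walls of a cut into clusters, subtract the equilibrium purity of each small isolated region, and bound a high moment of what remains. The final sum over clusters is a Peierls-type count. Throughout, $t$ exceeds a sufficiently large absolute constant.

\subsection{Two moment estimates}

Let $\tr$ denote a trace or partial trace divided by the dimension of the space traced over. We regard operators on qubits as vectors, with inner product $\langle F,F'\rangle=\tr(F^\dagger F')$ and norm $\|F\|_2$. Pauli strings are orthonormal and $\|S_A\|_2=1$.

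On $m$ copies of a segment, averaging conjugation by the odd or the even layer gives orthogonal projections $\Od$ and $\Ev$. An averaged iteration acts as $\Ev\Od$ on states and as $\Od\Ev$ on observables. This is the usual replica description~\cite{BHH,ZN}. For an operator $D$ on two copies of a segment $W$, define
\begin{equation}
a_s(D)=\big\|(\Od\Ev)^sD^{\otimes k}\big\|_2 .
\end{equation}
This quantity does not increase with $s$. Also $a_s(S_WD)=a_s(D)$, because $S_W$ is unitary and commutes with two copies of the circuit.

\begin{lemma}
\label{lem:wall}
Let $k\ge6$ be even, $s\ge1$ and $B\subseteq W$. If $B$ is nonempty and avoids the last $2s$ sites of $W$, or the first $2s$ sites, then
\begin{align}
a_s\big(S_B-2^{-|B|}I\big)^2&\le k^{-s/500},\label{eq:w1}\\
a_s(S_B)^2&\le k^{-s/500}+3^{-k|B|}.\label{eq:w2}
\end{align}
For any $B$ that has $M$ walls inside $W$,
\begin{equation}
a_1(S_B)\le(5/k)^{M/3}.\label{eq:w3}
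\end{equation}
\end{lemma}

For a set of sites $X$, let $w_X(s)=\Av\,[2^{|X|}\rho_X(s)]^{\otimes m}$.

\begin{lemma}
\label{lem:state}
Let $t$ be sufficiently large and $m\le2t^{1/50}$. Let $X$ be a union of disjoint segments $W_j$, each of length at least $t$ and each evolving under its own circuit. For any initial density matrix on $X$ and all $s\ge t/2$,
\begin{equation}
\|w_X(s)\|_2^2\le\prod_j(9\,m!)^{1+|W_j|/t^{3/2}} .
\end{equation}
\end{lemma}

These lemmas are proved in Appendices~\ref{app:wall} and~\ref{app:state}. We also need one elementary inequality. If $w\ge0$ acts on two systems and $\sigma$ is a unitary on the second, then
\begin{equation}
\|\tr_2(\sigma w)\|_2\le\|\tr_2\,w\|_2 .
\label{eq:drop}
\end{equation}
To see this, take the partial trace in an eigenbasis of $\sigma$. The two sides are proportional to $\|\sum_ie^{i\phi_i}w_i\|_2$ and $\|\sum_iw_i\|_2$, with $w_i\ge0$, and all the inner products $\langle w_i,w_{i'}\rangle$ are nonnegative.

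\subsection{Clusters of walls}

Split a set of walls wherever two consecutive walls are more than $5s$ apart, and call the pieces \emph{$s$-clusters}. The \emph{window} of a cluster with first wall $x$ and last wall $x'$ is the smallest segment containing all sites of the chain in $[x-2s+1,x'+2s]$. Different clusters have disjoint windows. A cluster of $M$ walls has a window of length at most $6sM$.

The Heisenberg evolution of $S_A$ over $s$ iterations is unchanged if we delete every gate that does not lie inside a window. Indeed, two copies of a gate commute with the identity and with the swap of both its sites. By induction, after $l$ layers the operator has changed only on the intervals $[x-l+1,x'+l]$. The same holds, with the same windows, for any cut whose walls are among those of $A$. It also holds with a segment in place of the chain.

Fix $\eta=10^{-6}$. Call a $t$-cluster \emph{light} if it has at most $\eta t$ walls, and \emph{heavy} otherwise. The window $W$ of a light cluster has length at most $6\eta t^2<N$, so it misses an end of the chain. Suppose it misses site $N$; otherwise use the mirror image of what follows. The cluster divides $W$ into two sets. Let $B$ be the one that does not contain the last site of $W$. It is nonempty and avoids the last $2t$ sites of $W$. There are two cases.
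\begin{enumerate}
\item The walls of $B$, as a subset of the whole chain, are exactly those of the cluster. We call the cluster an \emph{island} and assign to it the number $f=2^{-|B|}$.
\item The set $B$ contains the first site of $W$, and this is not site $1$. Then $B$ contains the first $2t$ sites of $W$, so $|B|\ge2t$. We assign $f=0$.
\end{enumerate}
Heavy clusters are also assigned $f=0$.

\subsection{Subtracted purities}

Let $\Gamma$ have $t$-clusters $\Gamma_1,\dots,\Gamma_r$, and write $\Gamma_J=\bigcup_{j\in J}\Gamma_j$. Define
\begin{equation}
\Delta(\Gamma)=\sum_{J\subseteq\{1,\dots,r\}}\mathcal P(\Gamma_J)\prod_{j\notin J}(-f_j),
\end{equation}
with $\Delta(\emptyset)=1$. The clusters of $\Gamma_J$ are the $\Gamma_j$ with $j\in J$, so inclusion--exclusion gives
\begin{equation}
\mathcal P(\Gamma)=\sum_J\Delta(\Gamma_J)\prod_{j\notin J}f_j .
\label{eq:inv}
\end{equation}

Let $k$ be the largest even integer not exceeding $t^{1/50}$, so that $k\ge t^{1/51}$, and put $\varepsilon=e^{-t/k}$. Call a circuit \emph{good} if $|\Delta(\Gamma)|\le\varepsilon^r$ for every $\Gamma$, where $r$ is its number of clusters. For a good circuit, Eq.~\eqref{eq:inv} yields $\mathcal P(\Gamma)\le\prod_j(f_j+\varepsilon)$.

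Each $f_j$ is at most $1/4$, except for a one-site island, where it is $1/2$. A cut that does not isolate one qubit therefore has $\mathcal P\le(1/2+\varepsilon)^2$ and $\Lambda_A\le1/2+\varepsilon$. A cut that isolates one qubit has $1/2+2(\Lambda_A-1/2)^2=\mathcal P\le1/2+\varepsilon$. Thus a good circuit satisfies
\begin{equation}
\G(t)\ge\tfrac12-\sqrt\varepsilon\ge\tfrac12-\exp(-t^{0.9}).
\end{equation}
Its largest purity is attained on a single qubit, which is the property studied in Ref.~\cite{SS}. It remains to bound the probability that the circuit is not good.

Fix a set $A$ with walls $\Gamma$. Let the clusters have $M_j$ walls and windows $W_j$, and let $X=\bigcup_jW_j$. For an island, multiplying $S_A$ by $S_{B_j}$ removes exactly the walls $\Gamma_j$. Hence $\Delta(\Gamma)$ is the expectation in $|\Psi(t)\rangle^{\otimes2}$ of
\begin{equation}
S_{A\setminus X}\otimes\bigotimes_jD_j,
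\qquad
D_j=\begin{cases}S_{A\cap W_j}(I-f_jS_{B_j})&\text{for an island},\\ S_{A\cap W_j}&\text{otherwise}.\end{cases}
\end{equation}
For an island, $D_j$ equals $S_{B_j}-f_jI$, possibly multiplied by $S_{W_j}$. In every case $a_s(D_j)$ depends only on the cluster, and we write it as $a_s(\Gamma_j)$.

We may delete all gates that are not inside a window. Put $s=\lfloor t/2\rfloor$ and $m=2k$. Let the first $t-s$ iterations act on the state, producing the moment $w$ on the whole chain, and let the last $s$ act on the observable. The Cauchy--Schwarz inequality and Eq.~\eqref{eq:drop} give
\begin{equation}
\Av\,\Delta(\Gamma)^k
=\Big\langle\bigotimes_j(\Od\Ev)^sD_j^{\otimes k},\ \tr_{X^c}\big(S_{A\setminus X}^{\otimes k}w\big)\Big\rangle
\le\|w_X(t-s)\|_2\prod_ja_s(\Gamma_j).
\end{equation}
We have $2t\le|W_j|\le6tM_j$ and $\ln(9\,m!)\le\sqrt t/6$. Lemma~\ref{lem:state} therefore bounds the first factor by $\prod_je^{\sqrt t+M_j}$. Since $k$ is even and $\varepsilon^{-k}=e^t$, Markov's inequality gives
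\begin{equation}
\Pr\big[|\Delta(\Gamma)|>\varepsilon^r\big]\le\prod_jz(\Gamma_j),
\qquad z(\Gamma_j)=e^{2t+M_j}a_s(\Gamma_j).
\end{equation}
Let $\Xi$ be the sum of $z$ over all single $t$-clusters. Summing over nonempty $\Gamma$, we obtain
\begin{equation}
\Pr[\text{not good}]\le\min\{1,e^\Xi-1\}\le2\Xi .
\label{eq:union}
\end{equation}

\subsection{The sum over clusters}

A cluster is specified by its first wall and by the gaps between consecutive walls, each of which is at most $5t$. There are thus at most $N(5t)^{\eta t}$ light clusters. We use Eq.~\eqref{eq:w1} for islands, and Eq.~\eqref{eq:w2} with $|B|\ge2t$ for the other light clusters. Both give $a_s\le2k^{-t/3000}\le2t^{-6\eta t}$. Hence
\begin{equation}
\Xi_{\rm light}\le2Ne^{3t}(5t)^{\eta t}t^{-6\eta t}\le Nt^{-\eta t}.
\label{eq:light}
\end{equation}

For a heavy cluster we use only a bounded number of iterations. Put $\tau=102000$, so that $k^{-\tau/500}+3^{-k}\le2t^{-4}$. Let the cluster have $M$ walls, and $L$ gaps that exceed $5\tau$. Inside its window it splits into $L+1$ smaller $\tau$-clusters. After deleting gates as above, $a_\tau$ factorizes over their windows. Each of the first $L$ windows has at least $2\tau$ sites to the right of its last wall, so Eq.~\eqref{eq:w2} applies to it. The last factor is at most one. Thus $a_\tau^2\le(2t^{-4})^L$. Monotonicity in $s$ and Eq.~\eqref{eq:w3} now give
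\begin{equation}
a_s\le\sqrt{a_1a_\tau}\le(5/k)^{M/6}(2/t)^L .
\end{equation}
The sum over the length of one gap contributes at most $5\tau+5t(2/t)=5\tau+10$. Since $k^{-1/6}\le t^{-1/306}$,
\begin{equation}
\Xi_{\rm heavy}\le Ne^{2t}\sum_{M>\eta t}\Big[e(5\tau+10)(5/k)^{1/6}\Big]^M\le2Ne^{2t}\,t^{-\eta t/400}.
\label{eq:heavy}
\end{equation}
Equations~\eqref{eq:union}, \eqref{eq:light} and~\eqref{eq:heavy} prove Theorem~\ref{th:up} with $c=10^{-9}$. \hfill$\square$

\section{Comparison with delocalization}
\label{sec:ipr}

Following Ref.~\cite{BS}, we start from $|0\rangle^{\otimes N}$ and measure delocalization by $\mathcal I=(\sum_i|\langle i|\Psi\rangle|^4)^{-1}$ in the computational basis. A Haar-random state has $\Av\,\mathcal I^{-1}=2/(2^N+1)$, and hence $\Av\,\mathcal I\ge2^{N-1}$. We compare this with the circuit by a light-cone argument of the kind used against anticoncentration at low depth~\cite{DHB,Desh}.

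Choose at least $N/(5t)$ sites $x$ spaced $4t+1$ apart. Their backward light cones are disjoint. The variables $\langle Z_x\rangle$ are therefore independent, and expectations of products of these $Z_x$ factorize. Parseval's identity gives
\begin{equation}
2^N\mathcal I^{-1}=\sum_{A\subseteq\{1,\dots,N\}}\Big\langle\prod_{y\in A}Z_y\Big\rangle^2\ge\prod_x\big(1+\langle Z_x\rangle^2\big).
\end{equation}
Expand $\langle Z_x\rangle$ over sequences of Pauli strings, one between each pair of layers. Different sequences are orthogonal under the Haar average. The sequence that stays at $Z_x$ meets at most $2t$ gates, and each contributes $1/15$ to its mean square. Thus $\Av\langle Z_x\rangle^2\ge225^{-t}$. Using $1/(1+y)\le1-y/2$ on $[0,1]$, we find
\begin{equation}
\Av\,\mathcal I\le2^N\exp\left(-\frac{N}{10\,t\,225^t}\right).
\end{equation}
At $t=O(\ln N/\ln\ln N)$ the right side is $2^N\exp(-N^{1-o(1)})$. So when $\G$ saturates, $\mathcal I$ is still a vanishing fraction of its Haar value.

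\section{Robustness under weak measurements}
\label{sec:weak}

Consider the measurement $M^\lambda_\pm=(I\pm\lambda\sigma_z)/\sqrt{2(1+\lambda^2)}$ on a site $x$, with $0\le\lambda\le1$. Reference~\cite{BS} fitted the remaining entanglement by $g_\lambda=(1-\lambda)^2/[2(1+\lambda^2)]$ and noted that a GHZ state gives the same curve. In fact, the curve follows from near-maximality of $\G$ alone.

Suppose that $\G\ge1/2-\epsilon$ with $\epsilon\le1/4$. The operator $(M^\lambda_\pm)^2$ has eigenvalues $g_\lambda$ and $1-g_\lambda$. The eigenvalues of $\rho_x$ lie within $\epsilon$ of $1/2$, and so does the probability $p_\pm$ of either outcome. For any cut, choose the side $A$ that does not contain $x$. The state after the measurement obeys
\begin{equation}
p_\pm\rho'_A\le(1-g_\lambda)\rho_A,
\qquad
p_\pm\rho'_x\ge(\tfrac12-\epsilon)(M^\lambda_\pm)^2 .
\end{equation}
Its generalized geometric measure $\G^\lambda$ therefore satisfies
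\begin{equation}
\frac{1-2\epsilon}{1+2\epsilon}\le\frac{1-\G^\lambda}{1-g_\lambda}\le\frac{1+2\epsilon}{1-2\epsilon},
\qquad\text{so that}\qquad
|\G^\lambda-g_\lambda|\le8\epsilon .
\end{equation}
In the setting of Theorem~\ref{th:up}, the fitted formula thus holds to within $8\exp(-t^{0.9})$, for all sites, strengths and outcomes at once, with probability at least $1-Nt^{-ct}$.

\section{Conclusion}
\label{sec:end}

We have proved that the Haar brickwork circuit generates nearly maximal genuine multipartite entanglement in $\Theta(\ln N/\ln\ln N)$ iterations. At that depth, with high probability, a random Clifford circuit has generated none, and the Haar circuit has not yet anticoncentrated.

The two constants in Eq.~\eqref{eq:two} are far apart, and we have not tried to optimize the upper one. We do not know whether the transition occurs at a single constant, or whether that constant is $2/9$. The corresponding time for the long-range circuits of Ref.~\cite{BS} is also not addressed by our proof.

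\appendix

\section{Decay of replicated operators}
\label{app:wall}

We prove Lemma~\ref{lem:wall}. For two replicas, the endpoint of a Pauli string is known to perform a biased random walk~\cite{NVH,KRPS}. Here we follow the endpoints of $m$ replicas together. We show that their statistics after an odd layer and after an even layer become nearly incompatible as $m$ grows.

\subsection{A single gate}

Let $R_V$ be conjugation by $V\in U(4)$ on the $15$-dimensional space of traceless two-qubit operators. Let $\pi$ project onto the span of the three operators $\sigma_\alpha\otimes I$, and let $T$ be the real $3\times3$ block $\pi R_V\pi$.

For unit vectors $a,b\in\mathbb R^3$ we have $a\cdot Tb=\Tr(P_aVP_bV^\dagger)-1$, where $P_a=\frac12(I+a\cdot\sigma)\otimes I$. This trace is distributed as $x_1+x_2$, where $x_1,x_2$ are the squared singular values of a $2\times2$ block of a Haar unitary in $U(4)$. Their joint density on $[0,1]^2$ is $6(x_1-x_2)^2$~\cite{Bee}. So $\zeta=a\cdot Tb$ has density $2(1-|\zeta|)^3$ on $[-1,1]$, and
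\begin{equation}
\Av|\zeta|^r=\frac{24}{(r+1)(r+2)(r+3)(r+4)} .
\end{equation}
A component of a uniform unit vector in $\mathbb R^3$ is uniform on $[-1,1]$. For fixed $T$, the average of $|a\cdot Tb|^r$ over $a$ and $b$ is therefore at least $\|T\|^r/(r+1)^2$. It follows that
\begin{equation}
\Av\|T\|^r\le\frac{24}{(r+3)(r+4)} .
\label{eq:T}
\end{equation}

Put $\pi_V=R_V^\dagger\pi R_V$ and $q_r=\|\Av\,\pi_V^{\otimes r}\|$, with $q_0=1$. Schur's lemma gives $\Av\,\pi_V=I/5$, so $q_r\le1/5$ for $r\ge1$. For independent Haar gates $V_1,\dots,V_l$, the ratios $V_iV_{i+1}^{-1}$ are also independent and Haar distributed. Hence
\begin{equation}
q_r^{\,l}\le\Av\|\pi_{V_1}\cdots\pi_{V_l}\|^r\le\Av\prod_{i<l}\|\pi_{V_i}\pi_{V_{i+1}}\|^r=(\Av\|T\|^r)^{l-1}.
\end{equation}
Letting $l\to\infty$ shows that $q_r$ also obeys the bound~\eqref{eq:T}.

Take any unit vector in $(\mathbb C^{15})^{\otimes j}$, with $j\ge1$. Apply $R_V^{\otimes j}$ with $V$ Haar distributed, and measure $\pi$ on every factor. Let $n$ be the number of outcomes equal to one. Then $\Av n=j/5$ and $\Av\binom nr\le\binom jrq_r$. The binomial identity $\sum_{r=0}^j\binom nr/\binom jr=(j+1)/(j+1-n)$ gives
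\begin{equation}
Q_j:=\Av\,\frac{j+1}{j+1-n}\le\sum_{r=0}^jq_r\le
\begin{cases}1+j/5,&j\le7,\\ 4.6-24/(j+4),&j\ge8.\end{cases}
\end{equation}
Here we used $q_r\le1/5$ for $1\le r\le7$ and Eq.~\eqref{eq:T} for $r\ge8$.

Let $\xi=(1+n)/(1+j-n)$. Then $\Av\xi\le Q_j\le4.6$, and the Cauchy--Schwarz inequality gives
\begin{equation}
\big(\Av\sqrt\xi\big)^2\le\frac{j+5}{5(j+1)}\,Q_j\le0.92 .
\end{equation}
For $1\le j\le7$ the middle expression is at most $0.72$. For $j\ge8$ we used $Q_j\le4.6(j+1)/(j+5)$. Define
\begin{equation}
g(\xi)=1.02\,\sqrt\xi\,\max(1,\xi)^{1/500}.
\end{equation}
Since $\max(1,\xi)^{1/500}\le1+\sqrt\xi/250$, we conclude that, for every $j\ge1$ and every unit vector,
\begin{equation}
\Av\,g(\xi)\le1.02\,(0.96+4.6/250)<1 .
\label{eq:g}
\end{equation}

\subsection{Endpoints of many replicas}

Consider the half-infinite chain with sites $1,2,\dots$. Let $\mathcal K$ be the span of the products $P_1\otimes\dots\otimes P_m$ of finitely supported Pauli strings with every $P_i\ne I$. It is invariant under $\Od$ and $\Ev$. We claim that
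\begin{equation}
\|(\Od\Ev)^sv\|_2\le m^{-s/1000}\|v\|_2\qquad(v\in\mathcal K,\ s\ge1).
\label{eq:key}
\end{equation}

For a basis vector, let $n_x$ be the number of strings whose rightmost nonidentity factor is at $x$, and put $\xi_x=(1+n_x)/(1+n_{x+1})$. Set $g_x=g(\xi_x)$ if $n_x+n_{x+1}>0$, and $g_x=1$ otherwise. Let $G_\Od$ and $G_\Ev$ be the diagonal operators with entries $\prod_{x\text{ odd}}g_x$ and $\prod_{x\text{ even}}g_x$.

We first show that $\langle v,G_\Od v\rangle\le\|v\|_2^2$ when $v=\Od v$, and likewise for $\Ev$. Decompose $\mathcal K$ according to which gate of the layer contains the endpoint of each replica. In the even layer, the idle site $1$ counts as one more possible location. Each sector is invariant under the layer and is a tensor product over its gates. At a given gate, a replica contributes the traceless space if it ends there, the identity if it ends further left, and the full operator space if it ends further right.

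The factor $g_x$ acts only on the $j=n_x+n_{x+1}$ traceless factors at its gate, where $n_x$ is the observable $n$ defined above. By Eq.~\eqref{eq:g}, its Haar average is a positive operator of norm at most one. The gates are independent, so the same is true of the Haar average of the product. A vector fixed by the averaged layer is fixed by every realization of the layer, and the asserted inequality follows.

We next bound $G_\Od G_\Ev$ from below. The ratios telescope, $\prod_{y\ge x}\xi_y=1+n_x$. Hence $\prod_x\sqrt{\xi_x}\ge1$ and $\prod_x\max(1,\xi_x)\ge\max_xn_x$. If $\ell$ sites have $n_x>0$, then
\begin{equation}
\prod_xg_x\ge1.02^{\,\ell}\big(\max_xn_x\big)^{1/500}\ge\big(\ell\max_xn_x\big)^{1/500}\ge m^{1/500}.
\end{equation}
For $v=\Od v$ and $v'=\Ev v'$ in $\mathcal K$, the Cauchy--Schwarz inequality in the Pauli basis now gives
\begin{equation}
|\langle v,v'\rangle|\le m^{-1/1000}\langle v,G_\Od v\rangle^{1/2}\langle v',G_\Ev v'\rangle^{1/2}\le m^{-1/1000}\|v\|_2\|v'\|_2 .
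\end{equation}
Every layer after the first therefore contracts the norm by a factor $m^{-1/1000}$. This proves Eq.~\eqref{eq:key}.

\subsection{Swap operators}

By reflection, we may assume that $B$ avoids the last $2s$ sites of $W$. For $s$ iterations, an operator supported in $B$ then evolves as on the half-infinite chain that starts at the first site of $W$. By Eq.~\eqref{eq:swap},
\begin{equation}
S_B=\sqrt\beta\,I+\sqrt{1-\beta}\,\hat D,\qquad\beta=4^{-|B|},
\end{equation}
where $\hat D$ is a unit vector proportional to the sum of $P\otimes P$ over the strings $P\ne I$ supported in $B$. Tensor powers of $\hat D$ lie in $\mathcal K$, so Eq.~\eqref{eq:key} with $m=2k$ proves Eq.~\eqref{eq:w1}.

Let $U,U'$ be independent circuits of $s$ iterations, and let a subscript denote Heisenberg evolution. The overlap $y=\langle\hat D_U,\hat D_{U'}\rangle$ is a sum of squares and lies in $[0,1]$. We have
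\begin{equation}
a_s(S_B)^2=\Av\,[\beta+(1-\beta)y]^k .
\end{equation}
The quadratic $[\beta+(1-\beta)y]^2-y$ has roots $y_0=(4^{|B|}-1)^{-2}$ and $1$. Thus $[\beta+(1-\beta)y]^2\le\max(y,y_0)$ on $[0,1]$, and
\begin{equation}
a_s(S_B)^2\le\Av\,y^{k/2}+3^{-k|B|}.
\label{eq:y}
\end{equation}
Since $\Av\,y^{k/2}=\|(\Od\Ev)^s\hat D^{\otimes k/2}\|_2^2$, Eq.~\eqref{eq:key} with $m=k$ proves Eq.~\eqref{eq:w2}.

Now let $B$ be arbitrary. The vector $S_B^{\otimes k}$ is a product over sites of unit vectors. An averaged gate leaves it fixed if its bond is not a wall, and otherwise multiplies its norm by a number $\theta$. The derivation of Eq.~\eqref{eq:y} applies to this single gate, with $y=\frac13\Tr(T^{\mathsf T}T)\le\|T\|^2$. By Eq.~\eqref{eq:T},
\begin{equation}
\theta^2\le\Av\|T\|^k+3^{-k}\le25/k^2 .
\end{equation}
Let $M_e$ count the walls on even bonds, and let $M_o$ count the walls on odd bonds that have no wall on an adjacent bond. Then $M\le3M_e+M_o$. The layer $\Ev$ contributes $\theta^{M_e}$ and leaves the two-site factors at these $M_o$ odd walls unchanged. The layer $\Od$ then contributes at most $\theta^{M_o}$. This proves Eq.~\eqref{eq:w3}. \hfill$\square$

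\section{Moments of the evolved state}
\label{app:state}

We prove Lemma~\ref{lem:state}. Estimates of this kind can also be extracted from the design theorem of Ref.~\cite{Li}. We give a direct proof, which adapts the interpolation argument of Nash~\cite{Nash} and needs only a polynomial spectral gap.

For a segment $b$, let $\Pi_b$ be the average of conjugation by $m$ copies of a Haar unitary on all of $b$. Theorem~5 of Ref.~\cite{BHH} gives
\begin{equation}
\big\|\tfrac12(\Od_b+\Ev_b)-\Pi_b\big\|\le1-\gamma,\qquad\gamma=c_0m^{-10},
\end{equation}
with $c_0>0$ independent of $m$ and of the length of $b$. Evaluating this on the range of $\Od_b$ shows that
\begin{equation}
\Od_b\Ev_b\Od_b\le\mathsf Q_b:=\Pi_b+(1-\gamma)(1-\Pi_b).
\label{eq:gap}
\end{equation}

We also use the near orthogonality of permutations, as in Ref.~\cite{BHH}. The $m!$ operators $\sigma$ that permute the copies of $b$ are unit vectors spanning the range of $\Pi_b$. Their Gram matrix has nonnegative entries, unit diagonal and row sums $\prod_{i<m}(1+i2^{-|b|})$. If $2^{|b|}\ge2m^2$, these sums are at most $3/2$, so all its eigenvalues are at least $1/2$. Hence
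\begin{equation}
\Pi_b\le2\sum_\sigma|\sigma\rangle\langle\sigma| .
\label{eq:frame}
\end{equation}

\subsection{One smoothing step}

Divide the segments of $X$ into a total of $n$ smaller segments, called blocks, each with $2^{|b|}\ge2m^2$. For a union $Y$ of blocks, let $n_Y$ be their number. Suppose that, for some $h\ge1$,
\begin{equation}
\|w_Y(s)\|_2^2\le e^{hn_Y}\quad\text{for all such $Y$ and all }s\ge s_0 .
\label{eq:hyp}
\end{equation}
Put $\nu=\lceil h/\gamma\rceil$ and $K=9\,m!$. We claim that
\begin{equation}
\|w_X(s)\|_2^2\le K^n\quad\text{for all }s\ge s_0+\nu\ln h .
\label{eq:step}
\end{equation}

Only even bonds join different blocks. Omitting their commuting projections gives $\Ev\le\bigotimes_b\Ev_b$, so Eq.~\eqref{eq:gap} implies $\Od\Ev\Od\le\mathsf Q:=\bigotimes_b\mathsf Q_b$. Write $w=w_X(s)$, with $s\ge s_0$. Jensen's inequality in an eigenbasis of $\mathsf Q$ gives
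\begin{equation}
\|w_X(s+1)\|_2^2=\langle w,\Od\Ev\Od w\rangle\le\langle w,\mathsf Qw\rangle\le\|w\|_2^{2(1-1/\nu)}\langle w,\mathsf Q^\nu w\rangle^{1/\nu}.
\end{equation}
Now $\mathsf Q^\nu\le\bigotimes_b(\Pi_b+e^{-h})$. Expand this product, and let $Y$ consist of the blocks on which $e^{-h}$ is chosen. Apply Eq.~\eqref{eq:frame} on the other blocks, and then Eqs.~\eqref{eq:drop} and~\eqref{eq:hyp}. The result is
\begin{equation}
\langle w,\mathsf Q^\nu w\rangle\le\sum_Ye^{-hn_Y}(2\,m!)^{n-n_Y}\|w_Y(s)\|_2^2\le(2\,m!+1)^n .
\end{equation}
So $\phi(s)=\ln\|w_X(s)\|_2^2-n\ln(2\,m!+1)$ satisfies $\phi(s+1)\le(1-1/\nu)\phi(s)$ and $\phi(s_0)\le hn$. It follows that $\phi(s)\le n$ for $s\ge s_0+\nu\ln h$. Since $e(2\,m!+1)\le K$, this proves Eq.~\eqref{eq:step}.

\subsection{Two length scales}

First take blocks of length between $t^{3/4}$ and $3t^{3/4}$. Every state obeys $\|w_Y\|_2^2\le2^{m|Y|}$, so Eq.~\eqref{eq:hyp} holds with $s_0=0$ and $h=3mt^{3/4}$. Here $\nu\ln h=O(m^{11}t^{3/4}\ln t)=O(t^{0.97}\ln t)$, which is less than $s_1=\lfloor t/4\rfloor$. Therefore
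\begin{equation}
\|w_X(s_1)\|_2^2\le K^{|X|/t^{3/4}}
\label{eq:first}
\end{equation}
for every $X$ as in Lemma~\ref{lem:state} and every initial state. By the triangle inequality, this also holds for a random initial state independent of the gates.

Next divide each $W_j$ into blocks of length between $t^{3/2}$ and $3t^{3/2}$, keeping it as one block if it is shorter. There are at most $\sum_j(1+|W_j|/t^{3/2})$ blocks. Given a union $Y$ of blocks, extend each of them by $2s_1$ sites in both directions, within its own $W_j$. The union $Y^+$ of the extended blocks consists of segments of length at least $t$, and $|Y^+|\le4t^{3/2}n_Y$.

For $s\ge s_1$, the state on $Y$ at time $s$ is unchanged if, during the last $s_1$ iterations, we keep only the gates inside these segments. The normalized partial trace does not increase $\|\cdot\|_2$. Applying Eq.~\eqref{eq:first} to $Y^+$ thus gives Eq.~\eqref{eq:hyp} with $s_0=s_1$ and $h=4t^{3/4}\ln K$. This time $\nu\ln h=O(t^{0.97}\ln^2t)\le t/4$, and Eq.~\eqref{eq:step} yields Lemma~\ref{lem:state}. \hfill$\square$

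\end{document}
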